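\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\para}[1][]{\par\medskip\noindent\refstepcounter{subsubsection}\textbf{\thesubsubsection. #1}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{The number of $\mathrm{SL}(n)$ Hitchin bundles in arbitrary characteristic}
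\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the number of stable $D$-twisted Hitchin bundles of rank $n$, trace zero and fixed determinant of degree prime to $n$, on a curve of genus $g$ over a finite field. It holds in every characteristic $p$ and for every divisor $D$ of degree at least $2g-2$. Chaudouard had treated $\deg D>2g-2$ and large $p$. When $p$ divides $n$ there are new terms, carried by inseparable and Artin--Schreier covers of the curve, which may be singular. We determine exactly when Chaudouard's formula remains correct. We also prove the identity with cyclic covers that he conjectured for small $p$ and for the canonical divisor.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Counting Hitchin bundles of trace zero}

\para Fix a finite field $k$ with $q$ elements and of characteristic $p$. Let $C$ be a smooth, projective, geometrically connected curve over $k$, of genus $g$, with canonical divisor $K$. Fix a divisor $D$ such that
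\[
\kappa:=\deg D-(2g-2)\geq 0,
\]
and put $h=\dim H^0(C,\cO(D))$. A Hitchin bundle is a vector bundle $\cE$ with a map $\theta:\cE\to\cE(D)$. Let $n\geq1$ and $e$ be coprime integers and let $\beta$ be a line bundle of degree $e$. We consider
\[
M_n^e(C,D)\supset M_n^\beta(C,D)\supset N_n^\beta(C,D).
\]
The first is the moduli space of stable Hitchin bundles of rank $n$ and degree $e$ \cite{Ni}. The second is cut out by $\det\cE\simeq\beta$, and the third by the further condition $\tr\theta=0$. We write $|X|$ for the number of $k$-points of $X$.

\para For $\kappa>0$ or $D=K$, the number $|M_n^e(C,D)|$ is an explicit polynomial in the Weil numbers of $C$. This is the outcome of work of Schiffmann \cite{Sc1}, Mozgovoy--Schiffmann \cite{MoS}, Mellit \cite{Me1} and Mozgovoy--O'Gorman \cite{MO}. Chaudouard \cite{Ch} computed the other two numbers under the hypotheses
\[
\kappa>0,\qquad p>\max\bigl(n,\,3+n(2g-2)+n(n-1)\deg D\bigr).
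\]
He first expresses $|M_n^\beta(C,D)|$ through Hitchin bundles on cyclic covers of $C$. He then uses the relation
\begin{equation}\label{naive}
|N_n^\beta(C,D)|=q^{-h}\,|M_n^\beta(C,D)|,
\end{equation}
which comes from subtracting $\frac1n\tr\theta$ from $\theta$. He conjectures in \cite[\S1.1.4]{Ch} that the first step is valid in small characteristic and for $D=K$. That step is closely related to the mirror symmetry of Hausel--Thaddeus \cite{HT}, proved by Groechenig--Wyss--Ziegler \cite{GWZ} and by Maulik--Shen \cite{MS}. Hoskins and Pepin Lehalleur \cite{HPL} proved a motivic version over algebraically closed fields in which $n$ is invertible.

Here we compute $|N_n^\beta(C,D)|$ for every $p$ and every $\kappa\geq0$. The main point is the case $p\mid n$, where \eqref{naive} can fail.

\para\label{S:main} Put $\cL=\cO(K-D)$, so that $H^1(C,\cL)$ is dual to the space $H^0(C,\cO(D))$ of traces. A class $\xi\in H^1(C,\cL)$ defines an $\cL$-torsor $\pi:\Sigma_\xi\to C$, which is a smooth surface. Let $\cY_\xi$ be the set of integral projective curves in $\Sigma_\xi$, and let $n_Y$ be the degree of $Y\in\cY_\xi$ over $C$. There are finitely many such curves of each degree. For $\kappa>0$ there is at most one, and it exists if and only if a power of Frobenius kills $\xi$. For $D=K$ they form a pencil (Proposition \ref{curves}).

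Given $Y\in\cY_\xi$, choose a composite $\sigma$ of blow-ups at closed points over $Y$ such that $\sigma^*Y=\sum_v m_vY_v$ is supported on a strict normal crossing divisor. Number the components. For a character $\chi$ of finite order of $\Pic(C)$ put
\begin{equation}\label{graph}
\cZ_{Y,\chi}=\sum_{(\lambda_v)}\ \prod_v V_{Y_v}(\lambda_v)\,T_v^{|\lambda_v|}\ \prod_{v<v'}\ \prod_{x\in Y_v\cap Y_{v'}}S_x(\lambda_v,\lambda_{v'}),
\end{equation}
where each $\lambda_v$ runs over all partitions. The factors are explicit rational functions of a variable $z$. The factor $V_{Y_v}$, defined in \eqref{vertex}, involves the normal bundle of $Y_v$ and the $L$-functions of the powers of $\chi$ on $Y_v$. The factor $S_x$, defined in \eqref{edge}, is a value of a Macdonald polynomial. If $n_Y\mid n$, let $R_{Y,\chi}(z)$ be the coefficient of $\prod_vT_v^{m_vn/n_Y}$ in $\log\cZ_{Y,\chi}$. Fix a line bundle $\delta$ of degree one on $C$.

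\begin{theorem}\label{main}
In every characteristic, and for every $D$ with $\deg D\geq 2g-2$,
\[
|N_n^\beta(C,D)|=\frac{(1-q)\,q^{n^2\deg(D)/2-h}}{|\Pic^0(C)|}\sum_\chi\chi(\beta)^{-1}\sum_{\xi\in H^1(C,\cL)}\ \sum_{\substack{Y\in\cY_\xi\\ n_Y\mid n}}\ \sum_\zeta\Res_{z=\zeta}\,z^{e-1}R_{Y,\chi}(z),
\]
where $\chi$ runs over the characters of $\Pic(C)/\delta^{\mathbb Z}$ and $\zeta$ over the complex roots of unity.
\end{theorem}

Theorem \ref{alldeg} is a version for semistable bundles of any degree.

\para The terms with $\xi=0$ add up to $q^{-h}|M_n^\beta(C,D)|$, and evaluating them proves Chaudouard's conjecture. Let $Q^1$ be the set of characters $\chi$ of $\Pic(C)$ whose order $d_\chi$ divides $n$ and which are trivial on some line bundle of degree one. Let $C_\chi\to C$ be the cyclic \'etale cover attached to $\chi$ by class field theory, let $D_\chi$ be the pull-back of $D$, and put $n_\chi=n/d_\chi$.

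\begin{theorem}\label{cyclic}
Suppose that $\deg D>2g-2$ or $D=K$. In every characteristic,
\[
|M_n^\beta(C,D)|=\frac1{|\Pic^0(C)|}\sum_{\chi\in Q^1}\frac{q^{n(n-n_\chi)\deg(D)/2}}{d_\chi}\,\chi\bigl(\beta\otimes\cO(D)^{n(n-1)/2}\bigr)^{-1}\,|M^e_{n_\chi}(C_\chi,D_\chi)|.
\]
\end{theorem}

\para So Chaudouard's formula for $|N_n^\beta(C,D)|$ is correct precisely when \eqref{naive} is. The next theorem says when this happens. Let $p^v$ be the largest power of $p$ dividing $n$, and let $F$ denote pull-back by the absolute Frobenius.

\begin{theorem}\label{criterion}
Suppose that $g\geq1$, and that $\deg D>2g-2$ or $D=K$. Then
\[
|N_n^\beta(C,D)|\geq q^{-h}|M_n^\beta(C,D)|.
\]
Equality holds over every finite extension of $k$ if and only if one of the following conditions holds:
\begin{enumerate}
\item $p\nmid n$;
\item $\deg D>2g-2$ and $F^v:H^1(C,\cL)\to H^1(C,\cL^{p^v})$ is injective.
\end{enumerate}
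The second condition is satisfied whenever $\deg D>(2g-2)(1+1/p)$.
\end{theorem}

The last inequality cannot be made weak. For $n=p=2$, every curve of genus $g\geq2$ has a divisor $D$ of degree $3g-3$ for which the two sides of \eqref{naive} differ by $(q-1)q^{6g-6}$; see \S\ref{S:ranktwo}.

\para For the canonical divisor of an ordinary curve, the new terms are an additive counterpart of Theorem \ref{cyclic}. To $\xi\in H^1(C,\cO)$ and $c\in k$ we attach in \S\ref{S:curves} an \'etale cover $Y_{\xi,c}\to C$ of Artin--Schreier type. Its degree is $n_\xi=p^j$, where $j$ is the dimension of the span of $\xi,F\xi,F^2\xi,\dots$

\begin{theorem}\label{ordinary}
If $C$ is ordinary, then
\[
|N_n^\beta(C,K)|=q^{-g-1}\sum_{\substack{\xi\in H^1(C,\cO)\\ n_\xi\mid n}}q^{(g-1)n(n-n/n_\xi)}\sum_{c\in k}\ \sum_{\substack{\beta'\in\Pic(Y_{\xi,c})\\ \Nm\beta'=\beta}}|M^{\beta'}_{n/n_\xi}(Y_{\xi,c},K_{Y_{\xi,c}})|.
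\]
\end{theorem}

Each term on the right is computed by Theorem \ref{cyclic} and \cite{Me1}.

\subsection{About the proof}

\para We expand the conditions on the determinant and on the trace in Fourier series. Serre duality turns the coefficient indexed by $(\chi,\xi)$ into a count of one-dimensional sheaves on $\Sigma_\xi$, weighted by $\chi$. For $\chi=1$ and $\xi=0$ this is the passage from $D$ to $K-D$ used by Mozgovoy and Schiffmann \cite{MoS}. The sums involved must be truncated. Proposition \ref{trunc} shows that the truncation can be chosen freely, and we choose one that is defined on the normalization of the support. With this choice the count is compatible with blowing up. On a normal crossing divisor it reduces to counts of nilpotent endomorphisms due to Schiffmann \cite{Sc1} and Mellit \cite{Me1,Me2}.

\para[Remarks.] Lemma \ref{marked} adapts Mellit's factorization theorem \cite{Me2}. The torsion pair in \S\ref{S:blowup} is familiar from the perverse coherent sheaves of Bridgeland \cite{Br} and Nakajima--Yoshioka \cite{NY}. Maulik \cite{Ma} used successive blow-ups to study sheaves on singular plane curves. For $n_Y=n$ our count is that of the compactified Jacobian of $Y$. The local lattice counts behind it are studied by Cherednik--Philipp \cite{CP} and by Oblomkov \cite{Ob}, who shows that for a branch they depend only on $q$ and the multiplicity sequence. We need sheaves on thickenings of $Y$ as well, and do not use these results.

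The argument uses neither a support theorem nor the fundamental lemma. It concerns numbers of points, and does not give the isomorphism of perverse sheaves proved in \cite{Ch} for large $p$.

\subsection{Organization of the article}

Section \ref{sec:fourier} reduces the problem to the curves in $\cY_\xi$ and describes them. Section \ref{sec:smooth} counts sheaves supported on a smooth curve. Section \ref{sec:singular} treats singular curves and proves Theorem \ref{main}. The other three theorems are deduced in Section \ref{sec:appl}.

\section{Fourier transform}\label{sec:fourier}

\subsection{Masses}

\para Fix a character $\chi:\Pic(C)\to\mathbb C^\times$ of finite order. Let $S$ be a smooth quasi-projective surface over $k$ with a morphism $\pi:S\to C$. For a coherent sheaf $\cF$ on $S$ whose support is projective of dimension at most one, put
\[
\omega(\cF)=\chi(\Delta)\,z^{-\deg\Delta},\qquad \Delta=\det R\pi_*\cF.
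\]
This is multiplicative in exact sequences. For a closed point $x\in S$ with residue field $k_x$, put $q_x=|k_x|$ and $z_x=\omega(k_x)^{-1}$.

The word \emph{sheaf}, used alone, will mean such an $\cF$ which is pure of dimension one or zero. Sums over sheaves run over isomorphism classes. We write $[\cF]$ for the cycle of $\cF$, and define the \emph{mass}
\[
m(\cF)=q^{-[\cF]^2/2}\,\frac{\omega(\cF)}{|\Aut\cF|}.
\]

\begin{lemma}\label{ext}
Let $A,B$ be sheaves with $\Hom(A,B\otimes K_S)=0$. Then
\[
\sum_{\cF}m(\cF)\,\#\{A'\subset\cF: A'\simeq A,\ \cF/A'\simeq B\}=m(A)\,m(B).
\]
Inserting a function of $\cF$ on the left multiplies the right side by its average over $\Ext^1(B,A)$.
\end{lemma}

\begin{proof}
The groupoid of pairs $A'\subset\cF$ is the quotient of $\Ext^1(B,A)$ by $\Hom(B,A)\rtimes(\Aut A\times\Aut B)$. Serre duality gives $\Ext^2(B,A)=0$. Hence $|\Ext^1(B,A)|/|\Hom(B,A)|=q^{[A]\cdot[B]}$ by Riemann--Roch.
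\end{proof}

\para Let $Y\subset S$ be a reduced projective curve, and let $\nu_v:\bar Y_v\to S$ be the normalizations of its components $Y_v$. For a sheaf $\cF$, we regard $\nu_v^!\cF=\mathcal Hom(\nu_{v*}\cO,\cF)$ as a vector bundle on $\bar Y_v$. It is non-zero exactly when $Y_v$ lies in the support of $\cF$. Write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes.

Let $\cB(Y)$ be the class of sheaves supported set-theoretically in $Y$ such that
\[
\mu_{\max}(\nu_v^!\cF)\leq\deg K_{\bar Y_v}\quad\text{for all }v.
\]
Equivalently, $\Hom(\nu_{v*}G,\cF)=0$ for every semistable bundle $G$ on $\bar Y_v$ of larger slope. So $\cB(Y)$ is stable under subsheaves and extensions. Put
\[
Z_Y=\sum_{\cF\in\cB(Y)}m(\cF)\,T^{[\cF]},\qquad T^{\sum r_vY_v}=\prod_vT_v^{r_v}.
\]
For a given cycle, the degree of $R\pi_*\cF$ is bounded above on $\cB(Y)$ and takes each value finitely often. This will be visible in Sections \ref{sec:smooth} and \ref{sec:singular}. Thus $Z_Y$ has coefficients in $\mathbb C((z))$.

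\subsection{Change of truncation}

\para\label{S:torsor} Let $\pi:\Sigma\to C$ be the torsor under a line bundle $\cM$ defined by a \v Cech cocycle $(\xi_{ij})$. It has local tautological sections $y_i$ of $\pi^*\cM$ with $y_i-y_j=\xi_{ij}$. A sheaf $\cF$ on $\Sigma$ is the same as a vector bundle $\cE=\pi_*\cF$ with local maps
\begin{equation}\label{phi}
\phi_i:\cE\to\cE\otimes\cM,\qquad \phi_i-\phi_j=\xi_{ij}\cdot\mathrm{id}.
\end{equation}
The rank, degree and slope of $\cF$ are by definition those of $\cE$. If the rank is $n$, then $[\cF]$ is the divisor of the section $\det(y_i-\phi_i)$ of $\pi^*\cM^n$. For sheaves of ranks $n$ and $n'$ we therefore have
\begin{equation}\label{inter}
[\cF]\cdot[\cF']=nn'\deg\cM.
\end{equation}
Also $K_\Sigma=\pi^*(\cM^{-1}(K))$.

There are finitely many semistable sheaves of given rank and degree. Indeed, a rational section of $\Sigma$ turns $(\phi_i)$ into a Hitchin field with values in a larger line bundle, with the same invariant subbundles, and semistable Hitchin bundles form a bounded family \cite{Ni}.

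\para A \emph{truncation} is a class $\cB$ of sheaves on $\Sigma$, stable under subsheaves and extensions, such that for each $\cF\neq0$ and all large $j$ we have $\cF\otimes\pi^*\delta^{-j}\in\cB$ and $\cF\otimes\pi^*\delta^{j}\notin\cB$. Let $\varepsilon$ be a complex function on sheaves which is multiplicative in exact sequences, and put
\[
Z_\cB=\sum_{\cF\in\cB}\varepsilon(\cF)\,m(\cF)\,T^{\mathrm{rk}\,\cF}.
\]

\begin{proposition}\label{trunc}
If $\cB$ and $\cB'$ are truncations, then $\log Z_\cB-\log Z_{\cB'}\in\mathbb C[z^{\pm1}][[T]]$.
\end{proposition}

\begin{proof}
Fix $n$ and ignore all terms of rank greater than $n$. Up to twisting by $\delta$ there are then finitely many semistable sheaves. So there is $c>|\deg K-\deg\cM|$ such that both truncations contain every sheaf with $\mu_{\max}<-c$ and no sheaf with $\mu_{\max}>c$.

For a finite multiset $\tau$ of rational numbers, let $Z_\cB(\tau)$ be the finite sum of $\varepsilon(\cF)m(\cF)$ over those $\cF\in\cB$ whose Harder--Narasimhan slopes, repeated according to rank, form $\tau$. We claim that
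\begin{equation}\label{gap}
Z_\cB(\tau_1\sqcup\tau_2)=Z_\cB(\tau_1)\,Z_\cB(\tau_2)\qquad\text{if }\min\tau_1>\max\tau_2+2c.
\end{equation}
A sheaf of type $\tau_1\sqcup\tau_2$ is uniquely an extension of some $B$ of type $\tau_2$ by some $A$ of type $\tau_1$, and $\Hom(A,B\otimes K_\Sigma)=0$. If $\max\tau_1>c$, both sides of \eqref{gap} vanish. Otherwise $\max\tau_2<-c$. Then $B\in\cB$, and the extension lies in $\cB$ if and only if $A$ does. Lemma \ref{ext} gives the claim.

Take commuting variables $x_s$ for $s\in\mathbb Q$, and consider the coefficient of $x^\tau=\prod_{s\in\tau}x_s$ in $\log\sum_{\tau'}Z_\cB(\tau')x^{\tau'}$. To compute it we may set $x_s=0$ for $s\notin\tau$. If $\tau$ has a gap larger than $2c$, then by \eqref{gap} the series becomes a product of two series in disjoint sets of variables, and the coefficient is zero. It is also zero if $\max\tau>c$. If $\max\tau<-c$, it is the same for $\cB$ and $\cB'$. Every other $\tau$ lies in $[-2nc,c]$, so only finitely many powers of $z$ occur in the difference. Now put $x_s=T$.
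\end{proof}

\subsection{The Fourier coefficients}

\para Fix a non-trivial additive character $\psi$ of $k$. For $\xi\in H^1(C,\cL)$ and for all $n\geq1$ and $e\in\mathbb Z$, coprime or not, define numbers $c_n^e(\chi,\xi)$ by requiring that for every $s\in\mathbb Q$
\begin{equation}\label{defc}
\exp\sum_{e/n=s}c_n^e(\chi,\xi)\,T^n=1+\sum_{(\cE,\theta)}q^{-(\mathrm{rk}\,\cE)^2\deg(D)/2}\,\frac{\chi(\det\cE)\,\psi(\langle\xi,\tr\theta\rangle)}{|\Aut(\cE,\theta)|}\,T^{\mathrm{rk}\,\cE}.
\end{equation}
The last sum runs over the semistable Hitchin bundles of slope $s$. Twisting by a power of $\delta$ shows that $c_n^e(\chi,\xi)$ is periodic in $e$.

When $n$ and $e$ are coprime, semistable bundles are stable and have automorphism group $k^\times$. In that case let $E(\xi)$ be the sum of $\psi(\langle\xi,\tr\theta\rangle)$ over $M_n^\beta(C,D)(k)$. Orthogonality of characters gives
\begin{equation}\label{inversion}
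|N_n^\beta(C,D)|=q^{-h}\sum_\xi E(\xi),\qquad E(\xi)=\frac{(q-1)\,q^{n^2\deg(D)/2}}{|\Pic^0(C)|}\sum_{\chi(\delta)=1}\chi(\beta)^{-1}c_n^e(\chi,\xi).
\end{equation}

\begin{lemma}\label{serre}
Let $\cE$ be a vector bundle of rank $n$. The sum of $\psi(\langle\xi,\tr\theta\rangle)$ over all $\theta:\cE\to\cE(D)$ is $q^{n^2(\deg D+1-g)}$ times the number of solutions of \eqref{phi} with $\cM=\cL$.
\end{lemma}

\begin{proof}
Under Serre duality, the linear form $\theta\mapsto\langle\xi,\tr\theta\rangle$ is the class $\xi\cdot\mathrm{id}\in H^1(\mathcal End(\cE)\otimes\cL)$. This class is the obstruction to solving \eqref{phi}. If it is non-zero, both sides vanish. Otherwise the solutions form a torsor under $H^0(\mathcal End(\cE)\otimes\cL)$, and Riemann--Roch concludes.
\end{proof}

\begin{proposition}\label{reduction}
For fixed $n$ and all $e\ll0$, the number $c_n^e(\chi,\xi)$ is the sum, over the $Y\in\cY_\xi$ with $n_Y\mid n$, of the coefficient of $z^{-e}T^{(n/n_Y)Y}$ in $\log Z_Y$.
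\end{proposition}

\begin{proof}
Hitchin bundles are the sheaves on the total space of $\cO(D)$. Take $\varepsilon=\psi(\langle\xi,\tr\theta\rangle)$, and begin with the truncation $\mu_{\max}(\cE,\theta)\leq0$. Twisting by the canonical bundle of this surface lowers slopes by $\kappa\geq0$. So Lemma \ref{ext} applies to every step of the Harder--Narasimhan filtration, and
\[
\log Z_\cB=\sum_{n\geq1,\ e\leq0}c_n^e(\chi,\xi)\,T^nz^{-e}.
\]
By Proposition \ref{trunc}, the coefficients with $e\ll0$ are unchanged if we use instead the truncation $\mu_{\max}(\cE)\leq0$, which does not involve $\theta$. By Lemma \ref{serre} and \eqref{inter}, the resulting series is the series $Z_\cB$ of the surface $\Sigma_\xi$, for $\varepsilon=1$ and the truncation $\mu_{\max}(\pi_*\cF)\leq0$. The powers of $q$ match because $\deg D+1-g-\frac12\deg D=\frac12\kappa$.

On $\Sigma_\xi$ we have $Y\cdot Y'=-\kappa\, n_Yn_{Y'}\leq0$ by \eqref{inter}. Hence distinct members of $\cY_\xi$ are disjoint. The finite direct sums of objects of the classes $\cB(Y)$ therefore form a truncation, whose series is the product of the $Z_Y$ with $T^Y=T^{n_Y}$. Apply Proposition \ref{trunc} again.
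\end{proof}

\subsection{Projective curves in $\Sigma_\xi$}

\para\label{S:curves} The members of $\cY_\xi$ of degree $m$ have equations that are monic of degree $m$ in the $y_i$, so they are finite in number.

Suppose that $D=K$, so that $\cL=\cO$. An additive polynomial $\sum c_jX^{p^j}$ \emph{kills} $\xi$ if $\sum c_jF^j\xi=0$. Let $\wp_\xi\in k[X]$ be the monic one of least degree; this degree is $n_\xi$. Write $\wp_\xi(\xi_{ij})=a_i-a_j$. The functions $\wp_\xi(y_i)-a_i$ glue to a map $\eta:\Sigma_\xi\to\mathbb A^1$. We denote its fibres by $Y_{\xi,c}$.

\begin{proposition}\label{curves}
\begin{enumerate}
\item Let $\kappa>0$. If no power of $F$ kills $\xi$, then $\cY_\xi$ is empty. If $j\geq0$ is minimal with $F^j\xi=0$, then $\cY_\xi$ consists of one curve, which is purely inseparable of degree $p^j$ over $C$. If $j>0$, then $p\kappa\leq2g-2$.
\item Let $D=K$. The fibres of $\eta$ are geometrically integral, and $\cY_\xi$ is the set of fibres over closed points. If $C$ is ordinary, they are \'etale over $C$.
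\end{enumerate}
\end{proposition}

\begin{proof}
1. Two distinct curves would have negative intersection number, so there is at most one. Suppose that $Y$ exists, and let $f:C'\to C$ be the cover given by a normal closure of $k(Y)/k(C)$. Distinct embeddings of $k(Y)$ give distinct sections of $f^*\Sigma_\xi$. There is at most one section, since $H^0(f^*\cL)=0$. So $k(Y)=k(C)^{1/p^i}$ for some $i$, and $F^i\xi=0$. Conversely, if $F^j\xi=0$, then $\Sigma_\xi$ has a section over the cover with function field $k(C)^{1/p^j}$. Its image is a projective curve of degree at most $p^j$. This proves the first two assertions.

The last one is Tango's observation \cite{Ta}. Write $\xi_{il}^{p^j}=a_i-a_l$. The $da_i$ glue to a section of $\cL^{p^j}(K)$. This section is non-zero, since otherwise the $a_i$ are $p$-th powers and $F^{j-1}\xi=0$. Hence $p^j\kappa\leq2g-2$.

2. The integer $n_\xi$ does not change on passing to $\bar k$. Over $\bar k$, take a projective curve in $\Sigma_\xi$ of least degree $m$. It is the zero locus of a global function $u$, monic of degree $m$ in $y_i$. Any global function of degree less than $m$ is constant: its leading coefficient is a constant, so if its degree were positive it would cut out a projective curve of smaller degree. Hence $u(y_i+t)-u(y_i)=\wp(t)$ for some $\wp\in\bar k[t]$, which is additive and monic of degree $m$. Then $u-\wp(y_i)$ is a local function on $C$, so $\wp$ kills $\xi$, and $m\geq n_\xi$.

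The fibres of $\eta$ are divisors, finite of degree $n_\xi$ over $C$, so they are geometrically integral. Every integral projective curve lies in a fibre. If $C$ is ordinary, then $F$ is injective, and $\wp_\xi$ is separable by minimality.
\end{proof}

The inseparable curves are usually singular. For instance, if $\xi\neq0$ and $F\xi=0$, then at a zero of order $m-1$ of the form $da_i$ the curve is formally given by $y^p=ct^m$, with $c\neq0$ and $p\nmid m$.

\section{Sheaves with smooth support}\label{sec:smooth}

\subsection{Chains}

\para Let $Y\subset S$ be a smooth connected projective curve. \emph{In this section only}, $q$ is the cardinality of its field of constants and $g$ is its genus; degrees and dimensions on $Y$ are taken over that field. Let $I=\cO(-Y)|_Y$ and $b=\deg I$. Write $\langle G,G'\rangle=\dim\Hom_Y(G,G')-\dim\Ext^1_Y(G,G')$. The formula $\omega_Y(\cM)=\omega(\cM)/\omega(\cO_Y)$ defines a character of $\Pic(Y)$, with $\omega_Y(\cO(-x))=z_x$.

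A sheaf $\cF$ supported in $Y$ has \emph{type} $\lambda=(\lambda_1\geq\dots\geq\lambda_r>0)$ if its stalk at the generic point of $Y$ is a sum of cyclic modules of lengths $\lambda_i$. Let $\lambda'$ be the conjugate partition, with $\lambda'_0=0$. In a product over the cells $\square$ of a partition, $a$ and $l$ denote the arm and leg lengths.

Let $\cF_i\subset\cF$ be the subsheaf killed by $\cO(-iY)$, and put $G_i=(\cF_i/\cF_{i-1})\otimes I^{i-1}$. Multiplication by an equation of $Y$ makes these into a \emph{chain} $G_1\supset G_2\supset\cdots$ of locally free $\cO_Y$-modules, with $\mathrm{rk}\,G_i=\lambda'_i$. We have $\cF\in\cB(Y)$ if and only if $\mu_{\max}(G_1)\leq2g-2$. Put
\[
W(G_\bullet)=\prod_i\omega_Y(\det G_i)\,q^{-\langle G_{i+1},G_i\rangle}.
\]
By Riemann--Roch, the exponent of $q$ is a constant plus $\sum_ic_i\deg G_i$, where $c_i=\lambda'_{i-1}-\lambda'_{i+1}$.

\begin{lemma}\label{chain}
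The total mass of the sheaves whose chain is isomorphic to $G_\bullet$ is
\[
\frac{W(G_\bullet)}{|\Aut G_\bullet|}\ \omega(\cO_Y)^{|\lambda|}\prod_{\square\in\lambda}q^{b(l+1/2)}\,\omega_Y(I)^{-a}.
\]
\end{lemma}

\begin{proof}
Let $\cF'$ be a sheaf supported in $Y$ and $G$ a vector bundle on $Y$. The derived restriction of $\cF'$ to $Y$ has cohomology $\cF'|_Y$ in degree $0$ and $\cF'_1\otimes I$ in degree $-1$. Since $\Ext_Y^2=0$, we get $\Hom_S(\cF',G)=\Hom_Y(\cF'|_Y,G)$ and an exact sequence
\begin{equation}\label{extseq}
0\to\Ext^1_Y(\cF'|_Y,G)\to\Ext^1_S(\cF',G)\to\Hom_Y(\cF'_1\otimes I,G)\to0.
\end{equation}
The last arrow sends an extension $\cF$ to the map induced by multiplication by an equation of $Y$. That map is injective exactly when $G=\cF_1$.

So, given the chain, we rebuild $\cF/\cF_{i-1}$ from $\cF/\cF_i$ by choosing a point in a fibre of \eqref{extseq}. Counted with automorphisms, this step contributes $q^{-\epsilon_i}$, where
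\[
\epsilon_i=\langle(\cF/\cF_i)|_Y,\ \cF_i/\cF_{i-1}\rangle=\langle G_{i+1},G_i\rangle+b\,\lambda'_i\sum_{j>i}\lambda'_j .
\]
The second equality holds because $\cF'|_Y=\mathrm{gr}(\cF')\cdot(1-I)+\cF_1'\otimes I$ in $K_0(Y)$, where $\mathrm{gr}(\cF')=\bigoplus\cF'_j/\cF'_{j-1}$. The normalizing factor in the mass is $q^{b|\lambda|^2/2}$. It remains to use $\sum_i\lambda_i'^2=\sum_\square(2l+1)$ and $\sum_i(i-1)\lambda'_i=\sum_\square a$.
\end{proof}

\para\label{S:local} Let $\bar G_i$ be the saturation of $G_i$ in $G_1$. A chain is the same as a saturated chain $\bar G_\bullet$ together with a \emph{local chain} at each closed point $x$, almost all of them saturated. Here a local chain is a decreasing sequence of finite-index submodules $G_{i,x}$ of the completions $\bar G_{i,x}$, with $G_{1,x}=\bar G_{1,x}$. We have
\begin{equation}\label{product}
W(G_\bullet)=W(\bar G_\bullet)\prod_xW_x,\qquad W_x=\prod_{i\geq2}\bigl(z_xq_x^{-c_i}\bigr)^{\len(\bar G_{i,x}/G_{i,x})}.
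\end{equation}
All saturated chains of type $\lambda$ have isomorphic completions at $x$.

\begin{lemma}\label{euler}
The sum of $W_x$ over the local chains is $\prod_{\square\in\lambda,\ a>0}(1-z_x^aq_x^{-l-1})^{-1}$.
\end{lemma}

\begin{proof}
The module $G_{i,x}$ induces a lattice $G_{ij}$ in $\bar G_{j,x}/\bar G_{j+1,x}$ for each $j\geq i$. For $2\leq i\leq j$ let $e_{ij}=\len(G_{i-1,j}/G_{ij})$. Given $G_{i-1,x}$ and the $G_{ij}$, the number of possible $G_{i,x}$ is $q_x^{\sum_j(\lambda'_i-\lambda'_j)e_{ij}}$. Moreover $e_{ij}$ contributes to the lengths in \eqref{product} with indices $i,\dots,j$. Its total weight is therefore $u_{ij}^{e_{ij}}$, where
\[
u_{ij}=z_x^{j-i+1}q_x^{\lambda'_i-\lambda'_j-(c_i+\dots+c_j)}=z_x^{j-i+1}q_x^{\lambda'_{j+1}-\lambda'_{i-1}}.
\]
The sum over the sublattices $G_{ij}\subset G_{i-1,j}$ is the product of the $(1-q_x^tu_{ij})^{-1}$ for $0\leq t<\lambda'_j-\lambda'_{j+1}$. These are the stated factors for the cells that lie in column $i-1$ and in a row of length $j$.
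\end{proof}

\subsection{The factor of a component}

\para Let $\alpha_i$ and $q/\alpha_i$, for $1\leq i\leq g$, be the Weil numbers of $Y$, and put $\Theta(x)=\prod_{i\leq g}(1-x/\alpha_i)$. For a variable $w$ and a partition $\lambda$ with $r$ parts, let $f_\lambda$ be the value at $x_i=q^{i-r}w^{\lambda_i}$ of
\[
\prod_{i=1}^r\frac{\Theta(1)}{\Theta(x_i)}\ \sum_{\sigma\in\mathfrak S_r}\sigma\Bigl\{\prod_{i>j}\frac{\Theta(x_i/x_j)}{(1-x_i/x_j)\,\Theta(qx_i/x_j)}\prod_{i>j+1}(1-qx_i/x_j)\prod_{i\geq2}(1-x_i)\Bigr\}.
\]
For $g=0$ one has $f_\lambda=1$ \cite[\S5]{Me1}. Put
\[
\Pi_\lambda(\alpha)=\prod_{\square\in\lambda}(q^l-\alpha^{-1}w^{a+1})(q^{l+1}-\alpha w^a),\qquad \Omega_\lambda(w)=f_\lambda\,\frac{\prod_{i\leq g}\Pi_\lambda(\alpha_i)}{\Pi_\lambda(1)}.
\]

For a finite module $Q$ over a discrete valuation ring, let $H_Q[X]$ be the sum of $\prod_ix_i^{\len(Q_i/Q_{i-1})}$ over the exhaustive filtrations $0=Q_0\subset Q_1\subset\cdots$ of $Q$. It is a symmetric function of $X=x_1+x_2+\cdots$, homogeneous of degree $\len Q$, and
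\begin{equation}\label{coproduct}
H_Q[X+X']=\sum_{Q'\subset Q}H_{Q'}[X]\,H_{Q/Q'}[X'].
\end{equation}
Let $\tilde H_\lambda[X;w,q]$ be the modified Macdonald polynomial, with the convention $\tilde H_{(2)}=s_2+ws_{11}$. We quote the following.

\begin{theorem}[Schiffmann, Mellit]\label{SM}
Consider the pairs $(\cE,\phi)$, where $\cE$ is a vector bundle on $Y$ with $\mu_{\max}(\cE)\leq0$ and $\phi$ is a nilpotent endomorphism whose generic Jordan blocks have sizes $\lambda_i$.
\begin{enumerate}
\item The sum of $w^{-\deg\cE}/|\Aut(\cE,\phi)|$ over these pairs is $\Omega_\lambda(w)$.
\item Let $x$ be a rational point, and view the fibre $\cE(x)$ as a module over $k_x[[\phi]]$. Inserting $H_{\cE(x)}[X]$ in the sum multiplies it by $\tilde H_\lambda[X;w,q]$.
\end{enumerate}
\end{theorem}

Part 1 is from \cite{Sc1}, in the form given in \cite[Proposition 3.1]{Me1}; see also \cite[\S5]{Me2}. Part 2 is proved in \cite[\S5]{Me2}, where nilpotent types are indexed by the conjugate partition.

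\para Let $d$ be the order of $\omega_Y$ on $\Pic^0(Y)$. Define a monomial $w$ in $z$ by $\omega_Y(\cM)^d=w^{-\deg\cM}$. For $0<j<d$, the $L$-function
\[
L_j(u)=\prod_{x\in Y}(1-z_x^ju^{\deg x})^{-1}
\]
is a polynomial in $u$ of degree $2g-2$. Put $V_Y(\lambda)=0$ unless $d$ divides all parts of $\lambda$. If $\lambda_i=d\mu_i$ for all $i$, put
\begin{equation}\label{vertex}
V_Y(\lambda)=\omega(K_Y)^{|\lambda|}\,\Omega_\mu(w)\prod_{\square\in\lambda}q^{b(l+1/2)}\omega_Y(I)^{-a}\ \prod_{\square\in\mu}\prod_{j=1}^{d-1}q^{(g-1)(2l+1)}L_j(w^aq^{-l-1}).
\end{equation}

\begin{proposition}\label{smooth}
The total mass of the sheaves of type $\lambda$ in $\cB(Y)$ is $V_Y(\lambda)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{chain} and twist the chains by $K_Y^{-1}$. This accounts for the factor $\omega(K_Y)^{|\lambda|}$ and for the first product in \eqref{vertex}. It remains to sum $W(G_\bullet)/|\Aut G_\bullet|$ over the chains with $\mu_{\max}(G_1)\leq0$.

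Suppose first that $\lambda=d\mu$. A saturated chain of type $\lambda$ is a saturated chain of type $\mu$ with each term repeated $d$ times. Its weight is $\prod_{\square\in\mu}q^{(d-1)(g-1)(2l+1)}$ times the weight of the shorter chain for the character $w^{-\deg}$. A cell $(a,l)$ of $\mu$ gives the cells $(da+j,l)$ of $\lambda$, for $0\leq j<d$. In Lemma \ref{euler}, those with $j>0$ give $L_j(w^aq^{-l-1})$. Those with $j=0$ give the local factors for $\mu$ and $w^{-\deg}$. What is left is therefore the sum over all chains of type $\mu$ for the character $w^{-\deg}$. By Lemma \ref{chain} for the surface $Y\times\mathbb A^1$, this is the sum in Theorem \ref{SM}(1). Note here that $\mu_{\max}(\cE)\leq0$ if and only if $\mu_{\max}(\ker\phi)\leq0$.

Suppose now that some part $j$ of $\lambda$ is not divisible by $d$. Fix the degrees of all the $G_i$. In the Hall algebra of coherent sheaves on $Y$, with its usual bilinear pairing, the sum is a multiple of $(u_1*u_2*\cdots,\mathbf 1)$. Here $u_i$ is the function $\omega_Y(\det)^i$ on the coherent sheaves with the rank and degree of $G_i/G_{i+1}$, and $\mathbf 1$ is the characteristic function of a finite union of Harder--Narasimhan strata. By \cite[Theorem 3.1]{Sc2}, $\mathbf 1$ lies in the subalgebra generated by the characteristic functions of the line bundles of a given degree and of the torsion sheaves of a given degree.

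The function $\omega_Y(\det)$ is multiplicative in exact sequences. So Green's formula \cite{Gr} expresses the pairing with a product of generators as a linear combination of products of pairings $(u'_1*u'_2*\cdots,\gamma)$, one for each generator $\gamma$. Each $u'_i$ is again $\omega_Y(\det)^i$ on some numerical class, and for fixed $i$ these classes add up to that of $u_i$. Since $u_j$ has positive rank, in one of the factors $u'_j$ has positive rank. In that factor $\gamma$ is supported on line bundles, $u_j'$ has rank one, and the other $u_i'$ have rank zero. Tensoring by $\cM\in\Pic^0(Y)$ shows that the factor is unchanged on multiplication by $\omega_Y(\cM)^j$. Hence it vanishes.
\end{proof}

\subsection{Two local computations}

\para In the next two lemmas, $\varphi$ is a function on isomorphism classes of vector bundles on $Y$ that vanishes when $\mu_{\max}$ is large. We put
\[
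\Phi_\lambda(\varphi)=\sum_{\cF\text{ of type }\lambda}m(\cF)\,\varphi(G_1).
\]
A \emph{marked point} is a closed point $x\in Y$ with an element $t\in\cO_{S,x}$ that restricts to a uniformizer of $Y$. We then write $H_x(\cF)=H_{\cF_x/t\cF_x}[X_x]$, with a separate alphabet $X_x$ for each $x$.

\begin{lemma}\label{marked}
Inserting $\prod_xH_x(\cF)$ in $\Phi_\lambda(\varphi)$, for finitely many distinct marked points $x$, multiplies it by $\prod_x\tilde H_\lambda[X_x;z_x,q_x]$.
\end{lemma}

\begin{proof}
Fix the chain. By the proof of Lemma \ref{chain}, a sheaf with this chain, drawn with probability proportional to $1/|\Aut\cF|$, is obtained by successive uniform choices in fibres of \eqref{extseq}. The same exact sequence exists over $\hat\cO_{S,x}$. The group $\Ext^1_Y(\cF'|_Y,G)$ surjects onto the product of its local analogues at the marked points, which are finite groups, because $H^2$ vanishes on a curve. Hence the completions of $\cF$ at the marked points are independent. The law of each depends only on the local chain.

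Now sum over chains using \eqref{product}. The insertion multiplies $\Phi_\lambda(\varphi)$ by a product of local factors, each of which is the mean of $H_x(\cF)$ over local chains with the weights $W_x$. There is an isomorphism $\hat\cO_{S,x}\simeq k_x[[t,y]]$ under which $Y$ is given by $y=0$. So the local factor is a power series in $z_x$ that depends only on $\lambda$ and $q_x$. Theorem \ref{SM}(2), for the projective line over $k_x$, identifies it.
\end{proof}

\para For a partition $\lambda$ with $r$ parts, define the alphabet
\[
X_{\lambda,x}=q_x^{-r}+(q_x-1)\sum_{i=1}^rq_x^{-i}z_x^{-\lambda_i}.
\]
This is plethystic notation: the $j$-th power sum is sent to the same expression with $q_x^j,z_x^j$ in place of $q_x,z_x$. Put
\begin{equation}\label{edge}
S_x(\mu,\lambda)=\tilde H_\mu[X_{\lambda,x};z_x,q_x].
\end{equation}

\begin{lemma}\label{hecke}
Let $Q=\bigoplus_xQ_x$ be a torsion $\cO_Y$-module of finite length. Let $\varphi(G)$ be the proportion of the maps $\partial:G\to Q$ with $\mu_{\max}(\ker\partial)\leq2g-2$. Then
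\[
\Phi_\lambda(\varphi)=V_Y(\lambda)\prod_xH_{Q_x}[X_{\lambda,x}].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{chain} and \eqref{product}, up to a factor independent of $\varphi$, the series $\Phi_\lambda(\varphi)$ is the sum of $\varphi(G)W(\bar G_\bullet)/|\Aut G|$ over bundles $G$ of rank $r$ and flags in their generic fibres. We sum instead over $G'=\ker\partial$ and the flag. The sum over $(G,\partial)$ is then a product over the points $x$, so we may assume $Q=Q_x$.

Let $J=\mathrm{Frac}(\hat\cO_{Y,x})/\hat\cO_{Y,x}$. Choose a basis of the completion of $G'$ at $x$ whose first $\lambda'_j$ vectors span $\bar G'_j$. A pair $(G,\partial)$ with kernel $G'$ is a submodule $Q_r\subset Q$ with an injection $Q_r\to J^r$. Let $Q_i\subset Q_r$ be the preimage of $J^i$, and put $t_i=\len(Q_i/Q_{i-1})$. Since $c_1+\dots+c_j=r-\lambda'_j-\lambda'_{j+1}$, we have
\[
W(\bar G_\bullet)=W(\bar G'_\bullet)\prod_i\bigl(z_x^{-j}q_x^{\,r-\lambda'_j-\lambda'_{j+1}}\bigr)^{t_i},\qquad\text{where }j=\lambda_i.
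\]

Fix the filtration $(Q_i)$. The $i$-th coordinate of the injection is a map $Q_r/Q_{i-1}\to J$ that is injective on $Q_i/Q_{i-1}$. A finite module $Q'$ has $q_x^{\len Q'}$ maps to $J$. By \eqref{coproduct} and induction on the length, $H_{Q'}[q_x-1]$ of them are injective. So the number of injections with the given filtration is $\prod_iq_x^{(i-1)t_i}H_{Q_i/Q_{i-1}}[q_x-1]$.

Divide by $|\Hom(G,Q)|=q_x^{r\len Q}$. We find that $W(\bar G'_\bullet)$ is multiplied by
\[
\sum_{(Q_i)}H_{Q/Q_r}[q_x^{-r}]\ \prod_{i=1}^rH_{Q_i/Q_{i-1}}\bigl[(q_x-1)\,q_x^{-i^*}z_x^{-\lambda_i}\bigr],\qquad i^*=\lambda'_j+\lambda'_{j+1}+1-i.
\]
The map $i\mapsto i^*$ permutes the rows of $\lambda$ of length $j$. By \eqref{coproduct}, the sum is $H_Q[X_{\lambda,x}]$. Proposition \ref{smooth} evaluates the remaining sum over $G'$.
\end{proof}

\section{Sheaves with singular support}\label{sec:singular}

\subsection{Normal crossings}

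\begin{proposition}\label{snc}
If $Y=\bigcup_vY_v\subset S$ is a projective strict normal crossing divisor, then $Z_Y$ is the right side of \eqref{graph}.
\end{proposition}

\begin{proof}
Fix the type $\lambda_v$ along each component. We prove by induction on the number of components that the sheaves of these types contribute the corresponding term of \eqref{graph}. We prove at the same time that inserting $H_x(\cF)$ at marked points $x\in Y_v$ of the smooth locus of $Y$ multiplies this term by the $\tilde H_{\lambda_v}[X_x;z_x,q_x]$. For the empty curve there is nothing to prove.

Let $Y''$ be the last component, let $\lambda$ be its type, and let $Y'$ be the union of the other components. Every sheaf supported in $Y$ is uniquely an extension $0\to A\to\cF\to B\to0$ of sheaves, with $A$ supported in $Y'$ and $B$ in $Y''$. The conditions defining $\cB(Y)$ along $Y'$ say that $A\in\cB(Y')$. Let $G_1\subset B$ be the subsheaf killed by $\cO(-Y'')$. By the snake lemma, the corresponding subsheaf of $\cF$ is the kernel of a map
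\[
\partial:G_1\to Q:=A(Y'')|_{Y''}.
\]
This map is the image of the extension class under $\Ext^1(B,A)\to\Ext^1(G_1,A)=\Hom(G_1,Q)$.

There are no non-zero maps between sheaves whose supports have no common component. Thus Lemma \ref{ext} applies to $A$ and $B$. For the same reason $\Ext^2(B/G_1,A)=0$ by Serre duality, so $\partial$ is uniformly distributed in $\Hom(G_1,Q)$.

Fix $A$, and sum over $B$ and the extension. By Lemmas \ref{ext}, \ref{marked} and \ref{hecke} we get
\[
m(A)\,V_{Y''}(\lambda)\prod_{x\in Y'\cap Y''}H_{Q_x}[X_{\lambda,x}],
\]
times the required factors at the marked points of $Y''$. Mark each $x\in Y'\cap Y''$ on $Y'$, taking for $t$ an equation of $Y''$. Then $H_{Q_x}=H_x(A)$. The induction hypothesis, with $X_x$ specialized to $X_{\lambda,x}$, completes the proof.
\end{proof}

\subsection{Blowing up}

\para\label{S:blowup} Let $Y\subset S$ be a reduced projective curve and let $\sigma:\tilde S\to S$ be the blow-up at a closed point $x$ of $Y$. Let $E$ be the exceptional curve and $\tilde Y=\sigma^{-1}(Y)_{\mathrm{red}}$. Masses on $\tilde S$ are defined by $\pi\circ\sigma$.

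\begin{proposition}\label{blowup}
For every non-zero cycle $\gamma$ supported in $Y$, the coefficient of $T^\gamma$ in $\log Z_Y$ equals that of $T^{\sigma^*\gamma}$ in $\log Z_{\tilde Y}$.
\end{proposition}

\begin{proof}
The condition defining $\cB(\tilde Y)$ along $E$ is $\Hom(\cO_E(-1),\cF)=0$. The chain of a sheaf $B\in\cB(E)$ shows that $B$ is an iterated extension of bundles $\cO_E(j)$ with $j\leq-2$. The same is then true of $B\otimes K_{\tilde S}$. The condition $R^1\sigma_*=0$ passes to quotients, and fails for every non-zero subsheaf of such an $\cO_E(j)$. Hence
\begin{equation}\label{orth}
\Hom(A,B)=\Hom(A,B\otimes K_{\tilde S})=0\qquad\text{if }R^1\sigma_*A=0\text{ and }B\in\cB(E).
\end{equation}

A sheaf $\cF$ on $\tilde S$ has a largest subsheaf $A$ with $R^1\sigma_*A=0$. The quotient $B$ has no non-zero coherent subsheaf with this property. So $B$ is pure, and the image of $\sigma^*\sigma_*B\to B$ is zero, as is the image of any map $\cO_E(-1)\to B$. Thus $B\in\cB(E)$. Moreover $\cF\in\cB(\tilde Y)$ if and only if $A\in\cB(\tilde Y)$. By \eqref{orth} and Lemma \ref{ext},
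\[
Z_{\tilde Y}=Z_E\cdot Z',\qquad Z'=\sum_{A\in\cB(\tilde Y),\ R^1\sigma_*A=0}m(A)\,T^{[A]}.
\]

For $A$ in this sum, both $\Hom(\cO_E(-1),A)$ and $\Ext^2(\cO_E(-1),A)=\Hom(A,\cO_E(-2))^*$ vanish. Therefore
\[
[A]\cdot E=\dim_k\Ext^1(\cO_E(-1),A)\geq0,
\]
with equality if and only if $R\Hom(\cO_E(-1),A)=0$. By Orlov's semiorthogonal decomposition \cite{Or}, the latter means that $A\simeq\sigma^!R\sigma_*A$, where $\sigma^!=L\sigma^*(\cdot)\otimes\cO(E)$ is the fully faithful right adjoint of $R\sigma_*$. Here $R\sigma_*A=\sigma_*A$ is pure, since a non-zero map $\sigma^*k_x=\cO_E\to A$ would restrict to a non-zero map from $\cO_E(-1)$.

Conversely, a sheaf $\cF$ on $S$ has a locally free resolution of length one. So $\sigma^!\cF$ is a sheaf, with cycle $\sigma^*[\cF]$ and with the same mass as $\cF$. Adjunction gives $R\Hom(\cO_E(-1),\sigma^!\cF)=0$. It also gives $\Hom(\tilde\nu_{v*}G,\sigma^!\cF)=\Hom(\nu_{v*}G,\cF)$, where $\tilde\nu_v$ lifts $\nu_v$. Hence $\sigma^!\cF\in\cB(\tilde Y)$ if and only if $\cF\in\cB(Y)$.

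We have shown that $Z'$ involves only cycles with non-negative intersection with $E$, and that its part of intersection zero is $Z_Y$, with $T^\gamma$ replaced by $T^{\sigma^*\gamma}$. Taking that part is a ring homomorphism, so it commutes with the logarithm. Finally, $\log Z_E$ involves only multiples of $E$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{alldeg}
For all $n\geq1$ and $e\in\mathbb Z$, coprime or not, the numbers defined by \eqref{defc} are
\[
c_n^e(\chi,\xi)=-\sum_{Y\in\cY_\xi,\ n_Y\mid n}\ \sum_\zeta\Res_{z=\zeta}\,z^{e-1}R_{Y,\chi}(z).
\]
\end{theorem}

\begin{proof}
By Propositions \ref{snc} and \ref{blowup}, $R_{Y,\chi}$ is the coefficient of $T^{(n/n_Y)Y}$ in $\log Z_Y$. By periodicity we may write $c_n^e(\chi,\xi)=\sum_\zeta a_\zeta\zeta^e$, a finite sum over roots of unity. Proposition \ref{reduction} then says that $\sum_YR_{Y,\chi}$ differs from $\sum_\zeta a_\zeta/(1-z/\zeta)$ by a Laurent polynomial. Multiply by $z^{e-1}$ and take residues.
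\end{proof}

Together with \eqref{inversion}, this proves Theorem \ref{main}.

\section{Applications}\label{sec:appl}

In this section $n$ and $e$ are coprime. When $D=K$, a fibre of $\eta$ over a closed point of degree $m>1$ carries only sheaves whose rank and degree are divisible by $m$. Such fibres contribute nothing to Proposition \ref{reduction}. When we apply that proposition, we let $e$ tend to $-\infty$ in a sufficiently fine congruence class, as periodicity allows.

\subsection{Fixed determinant}

\para We need a form of Mellit's regularity theorem. In this paragraph $q,w,U,\alpha_1,\dots,\alpha_{g'}$ are indeterminates, and $\Log$ is the plethystic logarithm in these variables. For integers $b\geq0$ and $0\leq g\leq g'$, let $f^{(g)}_\mu$ be the function $f_\mu$ formed with $\alpha_1,\dots,\alpha_g$ only. Define $\mathbb H_r^{(g)}$ by
\begin{equation}\label{universal}
\Log\sum_\mu U^{|\mu|}f_\mu^{(g)}\,\frac{\prod_{i\leq g'}\Pi_\mu(\alpha_i)}{\Pi_\mu(1)}\prod_{\square\in\mu}(-q^lw^a)^b=\sum_{r\geq1}\frac{\mathbb H^{(g)}_r(q,w,\alpha)}{(q-1)(1-w)}\,U^r .
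\end{equation}

\begin{lemma}\label{regular}
The function $\mathbb H_r^{(g)}$ lies in $\mathcal R=\mathbb Q(q)[w^{\pm1},\alpha_1^{\pm1},\dots,\alpha_{g'}^{\pm1}]$. Its value $\mathbb H_r(q,\alpha)$ at $w=1$ does not depend on $g$.
\end{lemma}

\begin{proof}
This is the argument of \cite[\S5]{Me1} and \cite[\S4]{MO}, where $g=g'$. Replace $U^{|\mu|}$ by $\tilde H_\mu[X;w,q]$. For $g=0$, the series $(1-w)\Log(\cdots)$ has coefficients in $\mathcal R$ \cite[proof of Theorem 4.4, Remark 4.5]{MO}.

In the function defining $f^{(g)}_\mu$, replace $\alpha_i^{-1}$ by $u\alpha_i^{-1}$. By \cite[\S\S4.2 and 5]{Me1}, we obtain a series $1+O(u)$ whose coefficients are symmetric Laurent polynomials satisfying $f(1,x_1,\dots,x_r)=f(qx_1,\dots,qx_r)$. By \cite[Lemma 5.1]{Me1}, inserting any such series changes the coefficients of $(1-w)\Log(\cdots)$ by elements of $(1-w)\mathcal R$.

Put $X=U$. The coefficient of each monomial in $U$ and the $\alpha_i$ is a polynomial in $u$, so we may put $u=1$. The result is a Laurent polynomial in the $\alpha_i$, because $\Pi_\mu(1)\Omega_\mu$ is a Laurent polynomial \cite[\S4.1]{Me1}.
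\end{proof}

The denominators in \eqref{universal} are products of factors $q^i-w^j$ and of monomials. So we may specialize $q$ to any prime power.

\para[Proof of Theorem \ref{cyclic}.] Let $\chi(\delta)=1$ and let $d$ be the order of $\chi$. Let $C\subset\Sigma_0$ be the zero section; its conormal bundle is $\cL^{-1}$. By Propositions \ref{reduction} and \ref{curves}, for $e\ll0$ the number $c_n^e(\chi,0)$ is $\rho$ times the coefficient of $z^{-e}T^n$ in $\log Z_C$. Here $\rho=1$ if $\kappa>0$, and $\rho=q$ if $D=K$. By Proposition \ref{smooth} this coefficient vanishes unless $n=dr$ for an integer $r$, which we now assume.

We have $w=z^d$ and $L_j(u)=L(\chi^{-j},z^ju)$. Let $g'=d(g-1)+1$. By the functional equation, the inverse roots of the $L(\chi^{-j},u)$ for $0<j<d$ fall into $g'-g$ pairs $(\alpha_i,q/\alpha_i)$, indexed by $g<i\leq g'$, where $\alpha_i$ belongs to some $j_i$ and $q/\alpha_i$ to $d-j_i$. For $j=d/2$, this follows by comparing the Weil numbers of $C$ with those of a double cover. Put $j_i=0$ for $i\leq g$. Each pair contributes
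\[
\prod_{\square\in\mu}q^{2l+1}\bigl(1-\alpha_iz^{j_i}w^aq^{-l-1}\bigr)\bigl(1-\alpha_i^{-1}z^{d-j_i}w^aq^{-l}\bigr)=\Pi_\mu(\alpha_iz^{j_i})
\]
to \eqref{vertex}. So $Z_C$ is the series inside the logarithm in \eqref{universal}, with $b=d\kappa$, with $\alpha_iz^{j_i}$ in place of $\alpha_i$, and with
\[
U=(-q^{1/2})^{d\kappa}\,\omega(\cO(K))^d\,\omega(\cL)^{d(d-1)/2}\,T^d.
\]
The term in $T^n$ of its ordinary logarithm is
\[
U^r\sum_{m\mid r}\frac1m\,\frac{\mathbb H^{(g)}_{r/m}\bigl(q^m,z^{dm},(\alpha_i^mz^{mj_i})\bigr)}{(q^m-1)(1-z^{dm})}.
\]
In the summand indexed by $m$, every exponent of $z$ is divisible by $m$. Since $e$ is prime to $n$, only $m=1$ contributes to the coefficient of $z^{-e}$. For $\zeta^d=1$ put $\chi_\zeta=\chi\cdot\zeta^{-\deg}$, which is the value of $\omega$ at $z=\zeta$. Lemma \ref{regular} gives
\begin{equation}\label{cn}
c_n^e(\chi,0)=\frac{\rho\,(-q^{1/2})^{n\kappa}}{d\,(q-1)}\sum_{\zeta^d=1}\zeta^e\,\chi_\zeta(\cL)^{n(d-1)/2}\,\mathbb H_r\bigl(q,(\alpha_i\zeta^{j_i})\bigr).
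\end{equation}

The $\chi_\zeta$ are exactly the elements of $Q^1$ that agree with $\chi$ on $\Pic^0(C)$. The curve $C_{\chi_\zeta}$ has genus $g'$, and its Weil numbers are the $\alpha_i\zeta^{j_i}$ and their partners. Apply \eqref{cn} to this curve, the divisor $D_{\chi_\zeta}$, the rank $r$ and the trivial character. By Lemma \ref{regular} the same polynomial $\mathbb H_r$ appears, and
\[
\rho\,(-q^{1/2})^{n\kappa}\,\mathbb H_r\bigl(q,(\alpha_i\zeta^{j_i})\bigr)=q^{-nr\deg(D)/2}\,|M_r^e(C_{\chi_\zeta},D_{\chi_\zeta})|.
\]
Substitute this in \eqref{cn}, and the result in the formula \eqref{inversion} for $E(0)=|M_n^\beta(C,D)|$. We have $\chi(\beta)^{-1}\zeta^e=\chi_\zeta(\beta)^{-1}$. The canonical class is a square in $\Pic(C)$ \cite[Chapter XIII, \S12]{We}, and $n(n-1)/2\equiv n(d-1)/2$ modulo $d$. Hence $\chi_\zeta(\cL)^{n(d-1)/2}=\chi_\zeta(\cO(D))^{-n(n-1)/2}$, and the theorem follows.\qed

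\subsection{Trace zero}

\para[Proof of Theorem \ref{criterion}.] If $p\nmid n$, then \eqref{naive} holds for the reason recalled in the introduction. Under condition 2, Proposition \ref{curves} shows that for $\xi\neq0$ no member of $\cY_\xi$ has degree dividing $n$. Then $E(\xi)=0$ by Proposition \ref{reduction}, and \eqref{naive} follows from \eqref{inversion}. Condition 2 is preserved by finite extensions of $k$. It holds if $p\kappa>2g-2$, again by Proposition \ref{curves}.

Next we show that $E(\xi)\geq0$ for all $\xi$. The variety $M=M_n^e(C,D)$ is smooth in every characteristic. For $\kappa>0$, the obstruction space vanishes by stability. For $D=K$, the trace identifies it with $H^1(C,\cO(K))$, and the trace of an obstruction is the obstruction to deforming $\tr\theta$, which is zero.

Let $\mathbb G_m$ act on $M$ by scaling $\theta$. Limits at $0$ exist, since the Hitchin map is proper \cite{Ni}. So $M(k)$ is the disjoint union of the $W_x(k)$, where $x$ runs over the rational fixed points and $W_x$ is the attracting set of $x$. By \cite{BB}, $W_x$ is an affine space on which $\mathbb G_m$ acts linearly with positive weights. The determinant is constant on $W_x$. The function $\langle\xi,\tr\theta\rangle$ has weight one, so it is a linear form on $W_x$. Thus each $W_x\subset M_n^\beta(C,D)$ contributes $|W_x|$ to $E(\xi)$ if this form vanishes, and $0$ otherwise. This proves the inequality.

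Suppose finally that neither condition holds. We may extend $k$ freely, and we must find $\xi\neq0$ with $E(\xi)>0$. There are a class $\xi\neq0$ and a cover $f:C'\to C$ of degree dividing $n$ with $f^*\xi=0$, such that $f$ is either an iterated Frobenius or a cyclic \'etale cover. For $\kappa>0$, take $\xi$ in the kernel of $F^v$. For $D=K$, take $\xi$ with $F\xi=0$ or $F\xi=\xi$, so that $f$ has degree $p$.

In both cases $f_*$ preserves semistability. For a cyclic \'etale cover this is seen by pulling back. For Frobenius in genus at least one it is \cite[Theorem 2.2]{Su}. Choose a semistable bundle $G$ on $C'$ such that $\cE=f_*G$ has rank $n$ and degree $e$. Then $\cE$ is stable, and after a twist by a line bundle of degree zero we have $\det\cE\simeq\beta$. Since $f$ lifts to $\Sigma_\xi$, the system \eqref{phi} has a solution for $\cE$. By Lemma \ref{serre}, $\langle\xi,\tr\theta\rangle=0$ for every $\theta:\cE\to\cE(D)$. As stability is an open condition, the attracting set of $(\cE,0)$ consists exactly of the pairs $(\cE,\theta)$. So $E(\xi)>0$.\qed

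\para[Proof of Theorem \ref{ordinary}.] Let $n_\xi\mid n$ and $r=n/n_\xi$; the other $\xi$ contribute nothing. For $c\in k$, the curve $Y=Y_{\xi,c}$ is smooth and geometrically connected, with trivial normal bundle. The bundle $\pi_*\cO_Y$ is filtered by the degree in $y_i$, with trivial quotients. Hence $\det\pi_*G=\Nm(\det G)$ for every vector bundle $G$ on $Y$.

By Proposition \ref{smooth}, $Z_Y$ is therefore equal to the series of the zero section of $Y\times\mathbb A^1$, formed over the base curve $Y$ with the character $\chi\circ\Nm$. Apply Proposition \ref{reduction} to $(C,K,\xi)$ and to each $(Y,K_Y,0)$. In the second case there are $q$ isomorphic rational fibres. We obtain
\[
c_n^e(\chi,\xi)=\frac1q\sum_{c\in k}\ \frac{q^{-nr(g-1)}}{q-1}\sum_{(G,\theta)\in M_r^e(Y_{\xi,c},K_{Y_{\xi,c}})(k)}\chi(\Nm\det G).
\]
Substitute this in \eqref{inversion}. The sum over $\chi$ imposes $\Nm\det G=\beta$.\qed

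\subsection{Rank two in characteristic two}

\para\label{S:ranktwo} In the first case where $p\mid n$, the new terms can be summed by hand. Let $n=p=2$ and $\kappa>0$. Let $\vartheta=\cO_C^{1/2}/\cO_C$, which is a line bundle of degree $g-1$.

\begin{proposition}
We have
\[
|N_2^\beta(C,D)|=q^{-h}|M_2^\beta(C,D)|+(q-1)\,q^{3h}\sum_{Z}\ \sum_{0\leq Z'\leq Z}q^{\deg Z'},
\]
where $Z$ runs over the effective divisors with $\cO(Z)\simeq\vartheta(K-D)$.
\end{proposition}

\begin{proof}
The kernel of $F$ on $H^1(C,\cL)$ is $H^0(C,\vartheta\otimes\cL)$. Let $\xi$ be a non-zero element of it, with divisor $Z$. For an effective divisor $Z'$, let $Y_{Z'}$ be the curve whose structure sheaf is the preimage of $\vartheta(-Z')$ in $\cO_C^{1/2}$. Then $\cY_\xi=\{Y_Z\}$. By Proposition \ref{reduction} and \eqref{inversion}, $E(\xi)$ is $q^{2\deg D+2\kappa}=q^{4h}$ times the number of torsion-free modules $\cF$ of rank one on $Y_Z$ with $\det\pi_*\cF\simeq\beta$.

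Locally such a module is isomorphic to one lying between $\cO_{Y_Z}$ and $\cO_C^{1/2}$. So it is a line bundle on $Y_{Z'}$ for a unique $Z'\leq Z$. The map $\Pic(Y_{Z'})\to\Pic(Y_0)$ is surjective with kernel of order $q^{\deg Z'}$, and the norm $\Pic(Y_0)\to\Pic(C)$ is bijective. Hence $E(\xi)=q^{4h}\sum_{Z'\leq Z}q^{\deg Z'}$. Each $Z$ comes from $q-1$ classes $\xi$.
\end{proof}

If $g\geq2$ and $\cO(D)=\vartheta(K)$, then $h=2g-2$ and only $Z=0$ occurs. The correction is $(q-1)q^{6g-6}$, as announced after Theorem \ref{criterion}.

\end{document}
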